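\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\GG}{\overline{\mathcal G}}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Glue}{Glue}

\begin{document}
\title[Adiabatic gluing with arbitrary joint points]{Adiabatic gluing of Floer
trajectories with arbitrary joint points and arbitrary flow length}
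\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Zhu glued thimble-flow-thimble configurations of fixed positive flow
length to Floer trajectories, assuming that the joint points are immersed. We
remove the immersion hypothesis and treat all flow lengths in $[0,\infty]$ at
once, with no relation imposed between the size of the Hamiltonian on the neck
and the length of the neck. Near regular configurations, including nodal and
broken ones, the compactified moduli space is a smooth manifold with corners,
and gluing is a collar. Without regularity it is the zero set of a smooth
finite dimensional map. We also find the optimal exponent in the rate at which
the two thimbles decouple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a long neck of a Floer cylinder carries a small autonomous Hamiltonian
$\e f$, the neck can collapse to a gradient segment $\chi$ of $f$ while the two
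ends converge to perturbed holomorphic planes $u_\pm$. Oh and Zhu call the limit
$(u_-,\chi,u_+)$ a \emph{thimble-flow-thimble} configuration. Their main theorem
\cite[Theorem 1.7]{OZ2} reverses this degeneration for a one-parameter family of
necks whose limiting flow length is finite and positive. Its constants blow up
as the length tends to zero, and length zero is treated in \cite{OZ1} by a
different method, which rescales the target. Both papers assume that $u_\pm$ are
immersed at the joint points. An example in \cite[Section 17]{OZ2} is offered as
evidence that surjectivity of gluing cannot be proved otherwise.

The purpose of the present paper is to show that the immersion hypothesis is
unnecessary, and that one construction covers all flow lengths from $0$ to
$\infty$.

\subsection{Statement of the problem and the main results}

Let $(M,\omega)$ be a closed symplectic manifold, $J_0$ a compatible almost
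complex structure and $f$ a smooth function. Put
$V=J_0X_f=-\operatorname{grad}f$ and let $\phi^\tau$ be its flow. We assume that
$V$ is Morse--Smale. This is used only at infinite flow length, and for bounded
lengths $f$ may be arbitrary.

Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$ and
$\beta(s)+\beta(1-s)=1$. We join two fixed Floer data by a neck
$[0,L]\times S^1$, $S^1=\R/\Z$, on which the equation is
\begin{equation}\label{eq:neck}
\partial_su+J_0\partial_tu=h(s)V(u),\qquad h(s)=\e\,\beta(s-S)\,\beta(L-S-s).
\end{equation}
Here $S\ge0$ is the length of a gap with no Hamiltonian at each end of the neck.
The \emph{flow length} is $\lambda=\int h=\e(L-2S-1)$. We replace $(\e,L)$ by
$(\rho,\lambda)$, where
\begin{equation}\label{eq:param}
\e=\rho\tanh\lambda,\qquad L=2S+1+\frac{\lambda}{\rho\tanh\lambda},
\end{equation}
and $\lambda/\tanh\lambda=1$ at $\lambda=0$. The number $\rho$ lies between the
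maximum and the sum of $\e$ and $(L-2S-1)^{-1}$. Thus $\rho\to0$ says only that
$\e\to0$ and $L-2S\to\infty$. We allow
\[
\rho\in[0,\tfrac14),\qquad S\in[0,\infty],\qquad\lambda\in[0,\infty],
\]
and use $1/(1+S)$ as the smooth coordinate for $S$.

Let $\GG$ be the space of possibly broken gradient segments of length
$\lambda\in[0,\infty]$, with end points $\ev_\pm$. Let $\TT$ be the space of
thimble-flow-thimble configurations with $\chi\in\GG$. In Section
\ref{sec:setup} we define the moduli space $\MM$ over all $(\rho,S,\lambda)$,
whose part over $\rho=0$ is $[0,\infty]\times\TT$. We also define when a
configuration is \emph{regular}, and the stronger condition of being
\emph{regular at fixed length}. The transversality assumed in \cite{OZ2} implies
both. Neither notion requires immersion or somewhere injectivity.

\begin{thm}\label{thm:main}
Let $\CC\subset\TT$ be a compact set of regular configurations. Then a
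neighborhood of $[0,\infty]\times\CC$ in $\MM$ is a smooth manifold with corners.
There are an open neighborhood $U$ of $\CC$ in $\TT$, which is also a smooth
manifold with corners, a number $\rho_0>0$, and a diffeomorphism onto an open
subset
\[
\Glue:[0,\rho_0)\times[0,\infty]\times U\longrightarrow\MM
\]
which commutes with the projections to $(\rho,S)$ and is the identity at
$\rho=0$. If the configurations of finite length in $\CC$ are regular at fixed
length, then $\Glue$ can be chosen to preserve $\lambda$ as well.
\end{thm}

The smooth structure on $\MM$ does not depend on $\Glue$. Its coordinates are
made from $\rho$, $S$, a gradient segment canonically attached to a solution,
and values of the solution at fixed points of the thimble domains. The next
theorem shows that a weak notion of convergence suffices for surjectivity.

\begin{thm}\label{thm:surj}
There is $r_*>0$, depending only on $(M,\omega,J_0,f)$, with the following
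property. Let $u_n$ be solutions with finite necks and with $\rho_n\to0$.
Suppose that
\begin{enumerate}
\item there are thimbles $u_\pm$ such that, for each $N$, $u_n\to u_-$ uniformly
on $\{s\le N\}$ and $u_n(\cdot+L_n,\cdot)\to u_+$ uniformly on $\{s\ge-N\}$;
\item for some $N_0$ and all large $n$, $\diam u_n([s,s+1]\times S^1)\le r_*$
whenever $[s,s+1]\subset[N_0,L_n-N_0]$.
\end{enumerate}
Then a subsequence converges in $\MM$ to a point of $[0,\infty]\times\TT$ with
thimbles $u_\pm$. If the limiting configuration lies in $U$, this subsequence
eventually lies in the image of $\Glue$.
\end{thm}

Restricting to a path of parameters gives the theorem of Oh and Zhu without the
immersion hypothesis, and with $l=0$ allowed.

\begin{cor}\label{cor:OZ}
Let $R(\e)$ and $S(\e)\ge0$ be smooth functions of $\e>0$. Suppose that as
$\e\to0$ we have $R\to\infty$, $\e R\to l\in[0,\infty)$, and $S$ converges in
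$[0,\infty]$. Consider \eqref{eq:neck} with $L=2S+2R+2$. Let $\CC$ be a compact
set of configurations of length $2l$ which are regular at fixed length.

Then $\CC$ has a neighborhood $U_0$ among the configurations of length $2l$ such
that, for some $\e_0>0$, $[0,\e_0)\times U_0$ is homeomorphic over $[0,\e_0)$ to
an open neighborhood of $U_0$ in the compactified family of moduli spaces. The
homeomorphism is the identity at $\e=0$ and a diffeomorphism for $\e>0$. Its
image eventually contains every sequence of solutions that converges
adiabatically, in the sense of \cite[Section 4]{OZ2}, to a point of $U_0$.
\end{cor}

The family in \cite{OZ2} has $R=l/\e$ and $S$ of order $\log(1/\e)$. Theorem
\ref{thm:main} is deduced from the following statement, which needs no
regularity.

\begin{thm}\label{thm:red}
Let $u_\pm$ be arbitrary thimbles, with joint points $p_\pm$, and let $c<2\pi$.
There are finite dimensional spaces $K=K_-\oplus K_+$ and $E=E_-\oplus E_+$,
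numbers $r_0,\rho_1>0$, and a smooth map $\sigma:Q\to E$, where
\[
Q=\{(k,\chi,\rho,S)\in K\times\GG\times[0,\rho_1)\times[0,\infty]:\
|k|<r_0,\ \dist(\ev_\pm\chi,p_\pm)<r_0\},
\]
with the following properties.
\begin{enumerate}
\item There is a topological embedding $\sigma^{-1}(0)\to\MM$ preserving
$(\chi,\rho,S)$. Its image is a neighborhood of every point with $\rho=0$ and
thimbles $u_\pm$.
\item For $S=0$ and $L<\infty$,
\[
\sigma=\big(\sigma_-(k_-,\ev_-\chi,\e),\ \sigma_+(k_+,\ev_+\chi,\e)\big)+O(e^{-cL}),
\]
where $\sigma_\pm$ are the obstruction maps of the two halves taken separately.
\end{enumerate}
\end{thm}

The estimate in (2) also holds for the solutions on any fixed half-cylinder.
There the exponent $2\pi$ cannot be exceeded (Section \ref{sec:rate}).

\subsection{The method and its relation to other results}

We use the gradient segment as a coordinate instead of an unknown, by requiring
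it to pass through the center of mass of the middle loop. The difference between
the solution and this segment then decays exponentially towards the middle of
the neck, and so does its zero Fourier mode. In the corresponding weighted space
$\e f$ is a small perturbation, whatever the size of $\e L$.

The degeneration itself was studied in \cite{O,MT}, and later in \cite{C,CC}.
Gluing along Morse--Bott circles of nonconstant orbits is carried out in
\cite{BO,Y}. The face $\lambda=0$ by itself is ordinary nodal gluing, as in
\cite{MS}. Theorem \ref{thm:main} describes at once all the neck degenerations in
the argument of \cite{PSS}, although the PSS isomorphism itself is known in great
generality; see for example \cite{BX}.

Several ingredients are borrowed. The splitting into zero and higher modes is
used in \cite{OZ2}. Bao and Zhu \cite{BZ} impose a mean-zero condition and accept
the resulting obstructions, in their existence theorem for discs near Y-shaped
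Morse trees. Our view of the neck comes from Shilnikov's boundary value problem
and the exchange lemma of dynamical systems; see \cite{De,SX} and the related
treatments in \cite[Section 18]{KM} and \cite{FW}. The use of the coordinate
$1/T$, together with exponential decay of derivatives, follows \cite{FOOO}. For
metrics that are Euclidean near the critical points, a corner structure on $\GG$
is constructed in \cite{W}.

We treat one closed neck. We do not address bubbling or breaking of the thimbles,
or the Lagrangian and pearl variants of \cite[Section 16]{OZ2}.

\section{Set-up and adiabatic convergence}\label{sec:setup}

\subsection{The equations}

Let $(J^\pm,H^\pm)$ be smooth Floer data on $\R\times S^1$. We assume that
$(J^-,H^-)$ is independent of $s$ for $s\ll0$ and equals $(J_0,0)$ for $s\ge0$,
and that $(J^+,H^+)$ is independent of $s$ for $s\gg0$ and equals $(J_0,0)$ for
$s\le0$. Fix $p>2$ and nondegenerate periodic orbits $z_\pm$ of the limiting
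Hamiltonians. All maps are asymptotic to $z_\pm$, in the $W^{1,p}$ sense, at the
corresponding ends. We consider
\begin{equation}\label{eq:floer}
\bar\partial u:=\partial_su+J(u)(\partial_tu-X_H(u))-h(s)V(u)=0,
\end{equation}
with $h$ bounded and measurable, in three situations.

In the \emph{closed problem}, $(J,H)$ equals $(J^-,H^-)$ for $s\le L$ and the
translate of $(J^+,H^+)$ by $L$ for $s\ge0$, and $h$ is supported in $[0,L]$. We
put $d(s)=\max(0,\min(s,L-s))$. In the \emph{left problem},
$(J,H)=(J^-,H^-)$, $h$ is supported in $[0,\infty)$, and $d(s)=\max(0,s)$. The
\emph{right problem} is its mirror image. The holomorphic involution
$(s,t)\mapsto(L-s,-t)$ exchanges left and right and replaces $V$ by $-V$, so we
usually write formulas only on the left.

A \emph{thimble} $u_\pm$ is a finite energy solution of the left or right problem
with $h=0$. It extends smoothly over the puncture $o_\pm$ at the neck end, and we
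put $p_\pm=u_\pm(o_\pm)$. In particular $u_-$ converges to $p_-$ at the rate
$e^{-2\pi s}$, with all derivatives.

\subsection{Configurations}

Let $\mathcal G=M\times[0,\infty)$, where $\chi=(x,\lambda)$ stands for the
segment from $\ev_-\chi=x$ to $\ev_+\chi=\phi^\lambda(x)$. A \emph{broken
segment} consists of critical points $q_1,\dots,q_m$ with $m\ge1$, a point
$\ev_-\chi\in W^s(q_1)$, nonconstant unparametrized trajectories from $q_j$ to
$q_{j+1}$, and a point $\ev_+\chi\in W^u(q_m)$. It has $\lambda=\infty$.

The space $\GG$ is the union of $\mathcal G$ and the broken segments. Convergence
means convergence of $\lambda$, of the end points, and of the images in the
Hausdorff distance. By the usual compactness theorem for gradient lines
\cite{Sc,W}, $\GG$ is compact. Its strata are $\{\lambda=0\}$,
$\{0<\lambda<\infty\}$, and one stratum for each $(q_1,\dots,q_m)$. The space
$\TT$ consists of the triples $(u_-,\chi,u_+)$ with $\ev_\pm\chi=p_\pm$.

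\begin{defn}
Let $D_\pm$ be the linearized operators of $u_\pm$, on the domains with $o_\pm$
filled in. For a subspace $W\subset T_{p_-}M\oplus T_{p_+}M$, consider the
restriction of $D_-\oplus D_+$ to the pairs with
$(\xi_-(o_-),\xi_+(o_+))\in W$. The configuration is \emph{regular} if this
restriction is onto when $W$ is the image under $(d\ev_-,d\ev_+)$ of the tangent
space at $\chi$ to its stratum. It is \emph{regular at fixed length} if
$\lambda<\infty$ and the restriction is onto when $W$ is the graph of
$d\phi^\lambda$.
\end{defn}

If $D_\pm$ are onto, regularity at fixed length is the thimble-flow-thimble
transversality of \cite[Definition 1.4]{OZ2}.

\subsection{The compactified moduli space}

Fix $r_M>0$ so that every loop $v$ of diameter less than $r_M$ has a center of
mass, namely the unique nearby point $x$ with $\int\exp_x^{-1}v(t)\,dt=0$
\cite{K}. Given $(\chi,\rho,S)$, define $\e$, $L$ and $h$ by \eqref{eq:param} and
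\eqref{eq:neck}, and put $h^-(s)=\e\beta(s-S)$. Let $\gamma$ and $\gamma^-$ be the
solutions of $\gamma'=hV(\gamma)$ and $(\gamma^-)'=h^-V(\gamma^-)$ that equal
$\ev_-\chi$ at $s=0$.

\begin{defn}
A point of $\MM$ consists of $(\chi,\rho,S)$ and the following maps.
\begin{enumerate}
\item If $L<\infty$: a solution $u$ of the closed problem whose middle loop
$u(L/2,\cdot)$ has diameter less than $r_M$ and center of mass $\gamma(L/2)$.
\item If $L=\infty$: a solution $u_-$ of the left problem for $h^-$ such that
$\dist(u_-(s,t),\gamma^-(s))=O(e^{-s})$, and a solution $u_+$ of the mirror
problem, based at $\ev_+\chi$.
\end{enumerate}
A sequence converges if $(\chi_n,\rho_n,S_n)$ converges, the maps converge
uniformly on the left and right half-cylinders as in Theorem
\ref{thm:surj}(1), and
\begin{equation}\label{eq:tail}
\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \sup_{d(s)\ge N}
\dist(u_n(s,t),\gamma_n(s))=0 .
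\end{equation}
For terms with $L_n=\infty$ these conditions refer to the two halves.
\end{defn}

In case (1) the segment $\chi$ is determined by $u$ and $\lambda$. So over
$L<\infty$, $\MM$ is the open part of the usual moduli space on which the middle
loop is small. The topology is metrizable. Indeed, embed $M$ in a Euclidean space
once and for all, and compare the functions $(1-\beta(s-L/2))(u-\beta(s)\gamma)$
and their mirror images in the supremum norm.

\section{Moduli space of gradient segments}

We will repeatedly turn $C^0$ decay into decay of derivatives.

\begin{lem}\label{lem:interp}
Let $R_n$ be smooth functions, with values in a Banach space, on closed cubes of
side at least $n^{-a}$, where $n$ is a large real parameter. Suppose that
$|R_n|\le Ce^{-cn}$ with $c>0$, and that each derivative of $R_n$ is bounded by a
polynomial in $n$. Then each derivative is $O(e^{-cn/2})$.
\end{lem}

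\begin{proof}
On a cube of side $\eta$, Taylor's formula gives
\[
\sup|\partial^jR_n|\le C_j\big(\eta^{-j}\sup|R_n|+\eta^{3j}\sup|\partial^{4j}R_n|\big).
\]
Apply this on subcubes of side $\eta=e^{-cn/4j}$.
\end{proof}

Near a critical point $q$ choose coordinates with $V(y)=Ay+O(|y|^2)$, where $A$
is symmetric with spectrum outside $(-2\mu,2\mu)$. Let $\pi^s$ and $\pi^u$ be its
stable and unstable projections. The next lemma is a form of Shilnikov's boundary
value problem.

\begin{lem}\label{lem:shil}
For small $a\in\operatorname{im}\pi^s$, small $b\in\operatorname{im}\pi^u$ and
all $T\ge1$, there is a unique trajectory $y(\tau)$, $0\le\tau\le T$, in a fixed
small ball with $\pi^sy(0)=a$ and $\pi^uy(T)=b$. The points $y(0)$ and $y(T)$
extend smoothly in $(a,b,1/T)$ to $1/T=0$. There they parametrize the local
stable manifold by $a$ and the local unstable manifold by $b$. Each derivative of
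$y(\tau)$ in $(\tau,a,b,1/T)$ is bounded by a polynomial in $\tau$.
\end{lem}

\begin{proof}
With $G(y)=V(y)-Ay$ the problem reads
\[
y(\tau)=e^{A\tau}a+e^{A(\tau-T)}b+\int_0^\tau e^{A(\tau-v)}\pi^sG(y(v))\,dv
-\int_\tau^Te^{A(\tau-v)}\pi^uG(y(v))\,dv .
\]
On a small ball the right side is a contraction, uniformly in $T$, both in the
supremum norm and in that norm with weight $e^{\mu(T-\tau)}$. Changing $T$ amounts
to multiplying $V$ by a constant near $1$ on a fixed interval. The implicit
function theorem and the differential equation therefore bound all derivatives of
$y$ in $(\tau,a,b,T)$ uniformly. The same holds for the solution $y^s(\tau;a)$
with $T=\infty$ and no $b$, which parametrizes the stable manifold.

The restriction of $y^s$ to $[0,T]$ solves the problem with $b=\pi^uy^s(T)$, so
the weighted contraction gives $|y-y^s|\le Ce^{-\mu(T-\tau)}$. By Lemma
\ref{lem:interp}, all derivatives of $y-y^s$ are exponentially small in $T$ for
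$\tau\le T/2$. This proves the assertion on $y(0)$ and the derivative bounds for
$\tau\le T/2$. For $\tau\ge T/2$, passing from $T$ to $1/T$ costs only powers of
$T\le2\tau$. Time reversal gives the assertion on $y(T)$.
\end{proof}

\begin{prop}\label{prop:G}
$\GG$ is a smooth manifold with corners, containing $\mathcal G$ as an open
submanifold, on which $\ev_\pm$ and $\tanh\lambda$ are smooth. In a chart near
any point,
\begin{enumerate}
\item each derivative of $\lambda$ is bounded by a polynomial in $\lambda$;
\item for $0\le\tau\le\lambda(\chi)$, each derivative of $\phi^\tau(\ev_-\chi)$
and of $\phi^{-\tau}(\ev_+\chi)$ in $(\chi,\tau)$ is bounded by a polynomial in
$\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a segment broken at $q_1,\dots,q_m$. For $1\le j<m$ choose a small piece
$P_j$ of a level set of $f$ crossing its trajectory from $q_j$ to $q_{j+1}$, and
choose $\tau_0$ large. For a nearby segment let $x_0,x_m$ be its end points and
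$x_j$ its intersection with $P_j$. Let $T_j+2\tau_0\le\infty$ be the time from
$x_{j-1}$ to $x_j$.

Since $f$ is monotone along the segment, the part between
$\phi^{\tau_0}(x_{j-1})$ and $\phi^{-\tau_0}(x_j)$ stays near $q_j$. So it is the
trajectory $y_j$ of Lemma \ref{lem:shil} with parameters $(a_j,b_j,T_j)$, or a
pair of half-trajectories if $T_j=\infty$. This identifies a neighborhood in
$\GG$ with an open set of solutions of
\[
\phi^{\tau_0}(y_j(T_j))=\phi^{-\tau_0}(y_{j+1}(0))\in P_j,\qquad 1\le j<m .
\]
The identification is a homeomorphism by the estimate for $y-y^s$ and its time
reverse. When all $1/T_j$ vanish, the $j$th equation involves only
$(b_j,a_{j+1})$, and it is transverse by the Morse--Smale condition. We obtain a
chart with boundary coordinates $1/T_j$, which is smoothly embedded by the
functions $x_j$ and $1/T_j$.

Two charts are related near a common point by flows of bounded duration to
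transverse hypersurfaces. Hence each $x_j$ and each finite $T_j$ of one chart is
smooth in the other. Each infinite $T_j$ differs from a time of the other chart by
a smooth function, so its reciprocal is smooth too. Thus the charts are compatible
with one another and with $\mathcal G$.

Since $\lambda=\sum(T_j+2\tau_0)$, (1) holds, and $1-\tanh\lambda$ vanishes to
infinite order at $\lambda=\infty$. For (2), put $c_j=\sum_{i\le j}(T_i+2\tau_0)$.
Its derivatives are bounded by polynomials in $c_j$. If $|\tau-c_j|\le\tau_0$ for
some $j$, write $\phi^\tau(x_0)=\phi^{\tau-c_j}(x_j)$. Otherwise
$\phi^\tau(x_0)=y_j(\tau-c_{j-1}-\tau_0)$ with $c_{j-1}\le\tau$, and Lemma
\ref{lem:shil} applies. The other end is symmetric.
\end{proof}

\section{Approximate solutions and the combined inverse}

Fix thimbles $u_\pm$ and $\theta\in(0,1)$, and put $\delta=2\pi-\theta$. Let
$L^p_\alpha$ and $W^{1,p}_\alpha$ be the spaces with weight $e^{\alpha d(s)}$, and
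write $\|\cdot\|_\alpha$ for either norm. We use $\alpha\in\{\theta,\delta\}$. The
Sobolev inequality on unit cylinders gives, uniformly in $L$,
\begin{equation}\label{eq:sob}
|\xi(s,t)|\le Ce^{-\alpha d(s)}\|\xi\|_\alpha,\qquad \xi\in W^{1,p}_\alpha .
\end{equation}

\subsection{Obstruction spaces}

The orbit $z_-$ is nondegenerate and $i\partial_t$ has spectrum $2\pi\Z$.
Therefore $D_-:W^{1,p}_\alpha\to L^p_\alpha$ is Fredholm for $0<\alpha<2\pi$, with
index independent of $\alpha$ (see \cite{LM} or \cite[Chapter 3]{Do}).

For $\alpha=\theta$ choose a complement to its image spanned by smooth compactly
supported sections. Extend these to vector fields $\nu_e(s,t,\cdot)$ on $M$, which
have compact support in $(s,t)$ and depend linearly on $e$ in a space $E_-$. Choose
a linear map $\xi\mapsto\kappa_-\xi\in K_-$ which depends only on the values of
$\xi$ at finitely many points and is an isomorphism on the kernel. Then
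\[
\DD_-:W^{1,p}_\alpha\oplus E_-\to L^p_\alpha\oplus K_-,\qquad
\DD_-(\xi,e)=(D_-\xi-\nu_e(u_-),\ \kappa_-\xi)
\]
is an isomorphism for $\alpha=\theta$. For $\alpha=\delta$ it is injective of index
zero, so it is again an isomorphism. We do the same on the right. For the closed
problem we use both sets of choices, with $E=E_-\oplus E_+$ and $K=K_-\oplus K_+$.

\subsection{Approximate solutions}

We will choose $s_0$ large, and then $r_0$ small and $L_0>4s_0+10$ large. The
supports of the $\nu_e$ and the points defining $\kappa$ lie in $\{d<s_0\}$. An
\emph{admissible datum} for the closed problem is $(L,h,\gamma,k)$ with
\begin{gather*}
L\ge L_0,\qquad \sup|h|<r_0,\qquad |k|<r_0,\qquad \gamma'=hV(\gamma),\\
\dist(\gamma(0),p_-)<r_0,\qquad \dist(\gamma(L),p_+)<r_0 .
\end{gather*}
For a half problem we omit the conditions on the missing end. In this section and
in Proposition \ref{prop:solve}, constants are independent of the datum, and also
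of $s_0$ unless written $C(s_0)$.

Define $w=u_-$ for $s\le s_0$, and $w=\gamma(s)$ on the \emph{long part}
$\{d\ge s_0+1\}$. In between put
\[
w=\exp_{p_-}\big((1-\beta(s-s_0))\exp_{p_-}^{-1}u_-+\beta(s-s_0)\exp_{p_-}^{-1}\gamma\big),
\]
and proceed likewise on the right. For a small section $\xi$ of $w^*TM$ let
$u=\exp_w\xi$ and
\[
F(\xi,e)=(d_\xi\exp_w)^{-1}\big(\bar\partial u-\nu_e(u)\big),\qquad
\FF(\xi,e)=(F(\xi,e),\ \kappa\xi-k).
\]
The domain $\XX_\alpha$ of $\FF$ consists of the pairs $\zeta=(\xi,e)$ with
$\xi\in W^{1,p}_\alpha$. In the closed problem we also require
\begin{equation}\label{eq:mean}
\int_{S^1}\xi(L/2,t)\,dt=0 .
\end{equation}

By the chain rule,
\begin{equation}\label{eq:form}
F(\xi,e)=\nabla_s\xi+\JJ(\xi)\nabla_t\xi+B(\xi)-P(\xi)e .
\end{equation}
The coefficients also depend on $(s,t)$. They and their $\xi$-derivatives are
uniformly bounded, because $dw$ is, and $P$ has fixed compact support.

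On the long part $w$ is an exact solution independent of $t$. Trivialize
$\gamma^*TM$ by a connection preserving $J_0$ and the metric. After absorbing the
change of connection into $B$, we have there
\begin{equation}\label{eq:long}
\begin{gathered}
F=\partial_s\xi+\JJ(s,\xi)\partial_t\xi+B(s,\xi),\\
\JJ(s,0)=i,\qquad B(s,0)=0,\qquad|\partial_\xi^jB|\le C_j|h(s)| .
\end{gathered}
\end{equation}

The error $F(0,0)$ vanishes on the long part and outside the neck. On $[0,s_0]$ it
equals $-hV(u_-)$, and on $[s_0,s_0+1]$ it is at most $Ce^{-2\pi s_0}+C(s_0)r_0$.
Hence
\begin{equation}\label{eq:error}
\|\FF(0)\|_\delta\le Ce^{-\theta s_0}+C(s_0)r_0 .
\end{equation}

\subsection{The combined inverse}

\begin{prop}\label{prop:inverse}
There is $C_0$ such that, for $s_0$ large and then $r_0$ small and $L_0$ large,
$\DD=d\FF(0)$ is an isomorphism on $\XX_\alpha$ with $\|\DD^{-1}\|\le C_0$. This
holds for every admissible datum and for $\alpha\in\{\theta,\delta\}$.
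\end{prop}

\begin{proof}
Let $w^0_-$ and $\DD^0_-$ be $w$ and $\DD$ for the left problem with $h=0$ and
$\gamma\equiv p_-$. The $C^1$ distance from $w^0_-$ to $u_-$ is $O(e^{-2\pi s_0})$.
After parallel transport, $\DD^0_--\DD_-$ therefore has norm $O(e^{-2\pi s_0})$,
so $\DD^0_-$ has a uniformly bounded inverse.

For a general datum, identify $w^*TM$ with $(w^0_-)^*TM$ by unitary parallel
transport, along short geodesics for $s\le s_0+1$ and along $\gamma$ on the long
part. Do the same from the right. On the long part the two identifications differ
by a constant unitary map, and both model operators equal $\partial_s+i\partial_t$.
They therefore combine to an operator $\DD^0$. By \eqref{eq:long},
$\|\DD-\DD^0\|\le C(s_0)r_0$. This settles the half problems, and it remains to
invert $\DD^0$ in the closed problem.

Given $(\eta,k)$, split $\eta=\eta_-+\eta_+$ sharply at $s=L/2$ and let
$(\xi_\pm,e_\pm)=(\DD^0_\pm)^{-1}(\eta_\pm,k_\pm)$. The section $\xi_-$ is
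holomorphic for $s>L/2$ and decays. Its mean over $S^1$ is thus constant, and hence
zero, for $s\ge L/2$. So the sum of $(1-\beta(s-3L/4))\xi_-$ and its counterpart for
$\xi_+$ satisfies \eqref{eq:mean}. Its norm is at most $C\|(\eta,k)\|_\alpha$, since
$d(s)\le s$. Where the cut-off varies we have $d(s)\le s-L/2$, so the error in the
equation is at most $Ce^{-\alpha L/2}\|(\eta,k)\|_\alpha$. A Neumann series gives a
uniformly bounded right inverse.

Now suppose $\DD^0(\xi,e)=0$. On the long part $\xi$ is holomorphic with zero mean,
so its Fourier expansion gives
\[
\sup_{|s-L/2|\le1}|\xi|\le C(s_0)e^{-\pi L}\sup|\xi| .
\]
Apply $(\DD^0_-)^{-1}$ to the equation satisfied by $((1-\beta(s-L/2))\xi,e_-)$, and
argue likewise on the right. We get
$\|(\xi,e)\|_\theta\le C(s_0)e^{\theta L/2-\pi L}\|\xi\|_\theta$. Thus $(\xi,e)=0$
if $L_0$ is large.
\end{proof}

\section{Quadratic estimate and dependence on the data}

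\begin{prop}\label{prop:solve}
There is $r_1>0$, as small as we wish, such that the following hold for $s_0$ large
and then $r_0$ small and $L_0$ large, and for every admissible datum.
\begin{enumerate}
\item $\FF$ has a zero $\zeta=(\xi,e)\in\XX_\delta$ with $\|\zeta\|_\delta\le r_1$ and
$\sup|\xi|\le r_1/2$. The inverse of $d\FF(\zeta)$ on $\XX_\delta$ has norm at most
$2C_0$.
\item Every $\zeta'=(\xi',e')\in\XX_\theta$ with $\sup|\xi'|\le r_1$ satisfies
\[
\|\zeta'-\zeta\|_\theta\le2C_0\|\FF(\zeta')\|_\theta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We have
\begin{multline*}
\JJ(\xi')\nabla_t\xi'-\JJ(\xi)\nabla_t\xi-\JJ(0)\nabla_t(\xi'-\xi)\\
=(\JJ(\xi')-\JJ(0))\nabla_t(\xi'-\xi)+(\JJ(\xi')-\JJ(\xi))\nabla_t\xi .
\end{multline*}
Treat $P(\xi)e$ in the same way, and $B$ by Taylor's formula. With \eqref{eq:sob}
this gives
\begin{equation}\label{eq:quad}
\|\FF(\zeta')-\FF(\zeta)-\DD(\zeta'-\zeta)\|_\alpha
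\le C_1\big(\sup|\xi'|+\|\zeta\|_\alpha\big)\|\zeta'-\zeta\|_\alpha .
\end{equation}
Take $r_1$ with $4C_0C_1r_1\le1$. Take a closed ball about $0$ in $\XX_\delta$, of
fixed radius at most $r_1$, on which $\sup|\xi|\le r_1/2$. By \eqref{eq:quad}, the map
$\zeta\mapsto\zeta-\DD^{-1}\FF(\zeta)$ has Lipschitz constant at most $1/2$ there. By
\eqref{eq:error} it preserves the ball when $s_0$ is large and $r_0$ is small. This
proves (1). For (2), apply $\DD^{-1}$ in \eqref{eq:quad} with $\alpha=\theta$ and
absorb the right side.
\end{proof}

Note that (2) requires smallness of $\xi'$ only in $C^0$. For a solution of a half
problem with $\sup|\xi'|\le r_1$, the decay $\xi'=O(e^{-s})$ already implies
$\xi'\in W^{1,p}_\theta$. Indeed, if $\psi(s)$ is a bump function of bounded width
in the long part, then \eqref{eq:long} gives
\[
(\partial_s+i\partial_t)(\psi\xi')=(i-\JJ)\partial_t(\psi\xi')+O(|\xi'|).
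\]
For small $r_1$, the Calder\'on--Zygmund inequality then bounds
$\|\psi\xi'\|_{W^{1,p}}$ by a constant times the supremum of $|\xi'|$ on the support
of $\psi$. Since $\theta<1$, the claim follows.

We now fix $r_1<r_M/2$ and $s_0,r_0,L_0$, arranging also that
$\dist(u_\pm,w^0_\pm)\le r_1/2$. Constants may depend on these from now on. For the
solution in (1), with $u=\exp_w\xi$, and for $N\ge0$, define
\[
O=O^N_-=\big(e_-,\ u|_{\{s\le N\}}\big).
\]
The second component lies in the space of bounded continuous maps to the Euclidean
space containing $M$. There is a similar $O^N_+$ on the right.

\begin{lem}\label{lem:local}
Let $n\ge\max(N,s_0)+2$. Consider two admissible data with the same $k_-$, whose $h$
and $\gamma$ agree on $[0,n]$. Suppose that the first is for the left problem, or for
the closed problem with $L\ge2n$, and that the second is for the left problem. Then
their values of $O$ differ by at most $Ce^{-(\delta-\theta)n}$.
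\end{lem}

\begin{proof}
Let $(\xi,e)$ solve the first problem, and insert
$\zeta'=((1-\beta(s-n+1))\xi,\,e_-)$ into the second. By \eqref{eq:long},
$\FF(\zeta')$ is supported in $n-1\le s\le n$ and is bounded there by
$C(|\xi|+|\nabla\xi|)$. Hence $\|\FF(\zeta')\|_\theta\le Ce^{(\theta-\delta)n}$. Apply
Proposition \ref{prop:solve}(2) and \eqref{eq:sob}.
\end{proof}

To vary $L$ near a value $L_*$, choose a smooth function $b$ of integral one, supported
in $|s-L_*/2|\le1$ and symmetric about $L_*/2$. Pull the problem back by
\[
s\mapsto s+(L-L_*)\int_{-\infty}^sb .
\]
This map preserves the middle circle and is a translation on either side of the
support of $b$. It multiplies all terms of \eqref{eq:floer} other than $\partial_su$ by
$1+(L-L_*)b$. We always differentiate $h$ and $\gamma$ after this pull-back, and we
measure them in the supremum norm.

\begin{lem}\label{lem:deriv}
Let an admissible datum depend smoothly on finitely many parameters, with $L>2N+4$ in
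the closed case. Then $O$ is smooth. If at some parameter value the derivatives of the
datum of orders $1,\dots,j$ are bounded by $\Lambda\ge1$, then
$|\partial^jO|\le C_j\Lambda^j$ there, with $C_j$ independent of the datum.
\end{lem}

\begin{proof}
Rescaling the parameters, we may take $\Lambda=1$. Identify the bundles $w^*TM$ for
nearby parameters by parallel transport along short geodesics. This preserves
\eqref{eq:mean} and $\kappa$. The map $F$ keeps the form \eqref{eq:form}. Since
$\gamma'=hV(\gamma)$, its coefficients have uniformly bounded derivatives in $\xi$ and,
up to order $j$, in the parameters.

For all parameters, $F(0,0)$ vanishes outside two cylinders of fixed length. Elsewhere,
each term in a derivative of $F$ either contains the compactly supported coefficient
$P$, or contains a factor which is $\xi$, a variation of $\xi$, or a first derivative of
one of these. At most one factor is differentiated. By \eqref{eq:sob}, the derivatives
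of $\FF$ up to order $j$ are therefore uniformly bounded in the $\delta$-norms. The
implicit function theorem and Proposition \ref{prop:solve}(1) bound the derivatives of
the implicit solution. By Proposition \ref{prop:solve}(2), it is the solution that
defines $O$.
\end{proof}

\section{Smoothness at infinite neck length}

Let $Q$ be as in Theorem \ref{thm:red}, with $\rho_1<\min(r_0,1/L_0)$. A point of $Q$
with $L<\infty$ gives an admissible datum for the closed problem. A point with
$L=\infty$ gives the left datum $(h^-,\gamma^-,k_-)$ and a right datum. Thus $O^N_\pm$
are functions on $Q$.

\begin{prop}\label{prop:smooth}
$O^N_\pm$ is smooth on $Q\cap\{L>2N+4\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:deriv} it suffices to work in a small coordinate box about a point
with $L=\infty$. We may assume that $L>4n_0$ on the box, where $n_0$ is a large integer.
The set $\{L=\infty\}$ is a union of boundary faces.

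The quantities $S$, $\lambda$ and $1/\rho$ are at most $L$. So by \eqref{eq:param} and
Proposition \ref{prop:G}(1), each derivative of $L$ is bounded by a polynomial in $L$.
In particular some negative power of $L$ is Lipschitz on the box. Hence, for a suitable
$a$ and all large $n$, a cube of side $n^{-a}$ which meets $\{L\ge4n\}$ lies in
$\{L\ge3n\}$. Likewise $L$ varies by at most $1$ on a cube of side $L^{-a}$.

Let $O^{(n)}$ be the value of $O=O^N_-$ for the left problem with $k_-$ and with the
truncated function $h^-\mathbf 1_{[0,n]}$, the path starting at $\ev_-\chi$. This path
is constant after time $n$. So the datum, and hence $O^{(n)}$, is smooth on the whole
box. By Lemma \ref{lem:local},
\[
\Delta_n:=O^{(n+1)}-O^{(n)}\quad\text{satisfies}\quad|\Delta_n|\le Ce^{-(\delta-\theta)n}.
\]

On $\{L\ge3n\}$, each derivative of the two truncated data is bounded by a polynomial
in $n$. For $h^-$ this holds because $\e$ is smooth and $S$ matters only when
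$S\le n+1$. The paths have the form $\phi^{\tau(s)}(\ev_-\chi)$, where $\tau(s)$ is the
integral of the truncated function and $0\le\tau(s)\le\min(n+1,\lambda)$. So
Proposition \ref{prop:G}(2) applies to them. By Lemmas \ref{lem:deriv} and
\ref{lem:interp}, each derivative of $\Delta_n$ is exponentially small in $n$ on
$\{L\ge4n\}$.

The function $\beta(L/4-n)$ is smooth on the box and supported in $\{L\ge4n\}$. It is
locally constant unless $L\le4n+4$, so its derivatives are bounded by polynomials in
$n$. Therefore the series
\[
\widehat O=O^{(n_0)}+\sum_{n\ge n_0}\beta(L/4-n)\,\Delta_n
\]
converges with all derivatives, and $\widehat O$ is smooth.

Where $L=\infty$, Lemma \ref{lem:local} gives $\widehat O=\lim O^{(n)}=O$. Where
$L<\infty$, $\widehat O$ is a convex combination of $O^{(n)}$ and $O^{(n+1)}$ with
$n=\lfloor L/4\rfloor$, so
\[
|O-\widehat O|\le Ce^{-(\delta-\theta)L/4}.
\]
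By Proposition \ref{prop:G}, each derivative of the closed datum is bounded by a
polynomial in $L$. By Lemma \ref{lem:deriv} the same is true of $O$. Lemma
\ref{lem:interp} now shows that every derivative of $O-\widehat O$ tends to zero as
$L\to\infty$. Hence $O-\widehat O$ is smooth on the box.
\end{proof}

\section{Wrap-up of the gluing construction}

\begin{proof}[Proof of Theorem \ref{thm:red}(1)]
Put $\sigma=(e_-,e_+)$. It is smooth by Proposition \ref{prop:smooth}. At a zero of
$\sigma$, the maps $\exp_w\xi$ solve \eqref{eq:floer}. By \eqref{eq:mean} and
\eqref{eq:sob} they define a point of $\MM$.

The resulting map $\sigma^{-1}(0)\to\MM$ is continuous at finite $L$ by the implicit
function theorem. At $L=\infty$ it is continuous by Proposition \ref{prop:smooth} and
the uniform bound $|\xi|\le Ce^{-\delta d}$, which gives \eqref{eq:tail}. It has a
continuous left inverse, since $k=\kappa(\exp_{u_\pm}^{-1}u)$ depends on finitely many
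values of $u$.

Consider a sequence in $\MM$ converging to a point with $\rho=0$ and thimbles $u_\pm$.
Define $k_n$ by the same formula. Then $k_n\to0$, so
$(k_n,\chi_n,\rho_n,S_n)\in Q$ for large $n$. Let $w_n$ be the corresponding approximate
solution.

By \eqref{eq:tail} there is $N\ge s_0+1$ such that $\dist(u_n,w_n)\le r_1$ on
$\{d\ge N\}$ for large $n$. On the two remaining half-cylinders we have $u_n\to u_\pm$
and $w_n\to w^0_\pm$ uniformly, so the same bound eventually holds there. Thus
$u_n=\exp_{w_n}\xi_n'$, where $\sup|\xi_n'|\le r_1$, $(\xi'_n,0)\in\XX_\theta$ and
$\FF(\xi_n',0)=0$. By Proposition \ref{prop:solve}(2), $(\xi'_n,0)$ is the solution we
constructed. So the sequence eventually lies in the image of $\sigma^{-1}(0)$. As $\MM$
is metrizable, this image is a neighborhood of the limit.
\end{proof}

\begin{lem}\label{lem:onto}
At a regular configuration, $d\sigma$ is onto on the sum of $K$ and the tangent space to
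the stratum of $\chi$. At a configuration which is regular at fixed length, it is onto
on the part of this sum where $d\lambda=0$.
\end{lem}

\begin{proof}
At $\rho=0$ we have $h=0$, and $e_-$ is a function of $k_-$ and $y=\ev_-\chi$. At
$(0,p_-)$ the solution is $(u_-,0)$, by Proposition \ref{prop:solve}(2). Differentiating
in a direction $(\dot k,\dot y)$ gives a vector field $\eta$ along $u_-$ with
\[
D_-\eta=\nu_{de_-(\dot k,\dot y)}(u_-),\qquad\kappa_-\eta=\dot k .
\]
Near $o_-$, $\eta$ differs from the parallel transport of $\dot y$ by an element of
$W^{1,p}_\delta$.

Given $\dot e\in E$, regularity provides $\eta'_\pm$ with
$D_\pm\eta'_\pm=\nu_{\dot e_\pm}(u_\pm)$ and $(\eta'_-(o_-),\eta'_+(o_+))\in W$. These
sections are smooth at $o_\pm$, so they converge there at the rate $e^{-2\pi|s|}$. Take
$\dot y=\eta'_-(o_-)$ and $\dot k=\kappa_-\eta'_-$. Then $\eta-\eta'_-\in W^{1,p}_\delta$
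and
\[
\DD_-\big(\eta-\eta'_-,\ de_-(\dot k,\dot y)-\dot e_-\big)=0 .
\]
Hence $de_-(\dot k,\dot y)=\dot e_-$, and the same holds on the right. By the definition
of $W$, the two vectors $\dot y$ come from one permitted variation of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:red}(1), Lemma \ref{lem:onto} and the implicit function theorem
at each point of $[0,\infty]\times\CC$. We obtain a chart of $\MM$ whose coordinates
include $\rho$, $1/(1+S)$ and the boundary coordinates of $\GG$. At a configuration which
is regular at fixed length, we can include $\lambda$. At a broken configuration,
$\lambda$ is a function of the boundary coordinates $1/T_j$.

Two such charts use the same $(\chi,\rho,S)$. The variable $k$ of the second is a smooth
function of values of $u$ at points with $d<s_0$, where $s_0$ belongs to the second
chart and $L>4s_0+10$ on its domain. By Proposition \ref{prop:smooth}, these values are
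smooth in the first chart. So the charts are compatible. For $L<\infty$ they are
ordinary finite dimensional reductions and give the usual smooth structure. At $\rho=0$
they do not depend on $S$, and they make a neighborhood of $\CC$ in $\TT$ a manifold with
corners.

Patch the coordinate vector fields $\partial_\rho$ by a partition of unity. The result
$Z$ satisfies $Z\rho=1$, preserves $S$, and is tangent to all boundary faces other than
$\{\rho=0\}$. Under the last hypothesis of the theorem it also preserves $\lambda$. For a
small relatively compact neighborhood $U$ of $\CC$, the flow of $Z$ from
$[0,\infty]\times U$ exists for a uniform time $\rho_0$. It is an injective local
diffeomorphism, and we define $\Glue$ to be this flow.
\end{proof}

\section{Surjectivity}

It remains to show that a thin neck stays close to a single gradient segment, however
large its flow length is.

\begin{lem}\label{lem:thin}
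There are $r_*\in(0,r_M)$ and $C$, depending only on $(M,\omega,J_0,f)$, with the
following property. Let $u$ solve the closed problem with $\sup|h|\le r_*$, and let
$1\le N<L/2$. Suppose that $\diam u([s,s+1]\times S^1)\le r_*$ whenever
$[s,s+1]\subset[N-1,L-N+1]$. Let $\gamma$ solve $\gamma'=hV(\gamma)$, with $\gamma(L/2)$
the center of mass of $u(L/2,\cdot)$. Then
\[
\dist(u(s,t),\gamma(s))\le Ce^{N-d(s)}\qquad\text{whenever }d(s)\ge N .
\]
\end{lem}

\begin{proof}
Translate so that the middle circle is $s=0$. We will choose a small $r_2$, and then
$r_*\ll r_2$. Let $\ell\le L/2-N$ be maximal such that $\dist(u,\gamma)\le r_2$ for
$|s|\le\ell$. For $|s|\le\ell+1$ the distance is at most $2r_2$, so $u=\exp_\gamma\xi$,
where $\xi$ is a zero of the expression in \eqref{eq:long}.

Write $\xi=\xi_0+\tilde\xi$, where $\xi_0$ is the mean over $S^1$ and a tilde denotes the
part with zero mean. Then $\xi_0(0)=0$ and $|\tilde\xi|\le Cr_*$. With
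$\psi=\beta(\ell+1-|s|)$ we have
\[
(\partial_s+i\partial_t)(\psi\tilde\xi)=\psi'\tilde\xi
-\big[(\JJ-i)\partial_t(\psi\tilde\xi)+\psi\,(B(\xi)-B(\xi_0))\big]^{\sim}.
\]
On functions with zero mean on every circle, $\partial_s+i\partial_t:W^{1,p}\to L^p$ has
an inverse whose kernel decays like $e^{-2\pi|s|}$. This inverse remains bounded for the
weight $e^{\ell-|s|}$, with a bound independent of $\ell$. In the $W^{1,p}$ norm with
this weight we get
\[
\|\psi\tilde\xi\|\le Cr_*+C(r_2+r_*)\|\psi\tilde\xi\| .
\]
So $\|\psi\tilde\xi\|\le Cr_*$ if $r_2$ is small.

Averaging the equation over $S^1$ gives, for small $r_*$,
\[
|\xi_0'(s)|\le\tfrac12|\xi_0(s)|+C\|\tilde\xi(s,\cdot)\|_{W^{1,p}(S^1)} .
\]
For $0\le s\le\ell$, the inequalities of Gronwall and H\"older yield
\[
|\xi_0(s)|\le Ce^{s-\ell}\int_0^se^{-(s-v)/2}\,e^{\ell-v}
\|\tilde\xi(v,\cdot)\|_{W^{1,p}(S^1)}\,dv\le Cr_*e^{s-\ell},
\]
and similarly for negative $s$. Together with the Sobolev inequality for $\tilde\xi$,
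this gives $|\xi|\le Cr_*e^{|s|-\ell}$ for $|s|\le\ell$. If $Cr_*<r_2$, maximality forces
$\ell=L/2-N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
For large $n$ the middle loop is small, so $u_n$ determines $\chi_n$ and a point of $\MM$.
Lemma \ref{lem:thin} gives \eqref{eq:tail}. For fixed large $s$ we have
$\dist(\gamma_n(0),\gamma_n(s))\le C\e_ns\to0$, and therefore
\[
\limsup_n\dist(\gamma_n(0),u_-(s,t))\le Ce^{N_0-s}.
\]
Letting $s\to\infty$ gives $\ev_-\chi_n\to p_-$. Likewise $\ev_+\chi_n\to p_+$. Since
$\GG\times[0,\infty]$ is compact, a subsequence converges in $\MM$. The last assertion
holds because the image of $\Glue$ is open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:OZ}]
Here $\lambda=\e(2R+1)\to2l$ and $\rho\le\e+(2R+1)^{-1}\to0$. Choose $\Glue$ to preserve
$\lambda$. Since $\lambda$ is a coordinate on $\TT$ near $\CC$, the flow of a lift of
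$\partial_\lambda$ identifies a neighborhood of $\CC$ with $I\times U_0$. Here $I$ is a
neighborhood of $2l$ in $[0,\infty)$. Pulling $\Glue$ back along the path
$\e\mapsto(\rho,S,\lambda)$ gives the required homeomorphism.

For the last assertion, recall that adiabatic convergence
\cite[Hypothesis 4.1, Definition 4.5]{OZ2} includes a uniform gradient bound and
condition (1) of Theorem \ref{thm:surj}. It also requires that the energy on the central
cylinder of length $2R$ tend to zero. Finally, the images of the two remaining parts of
$\{d\ge N\}$ must have diameters tending to zero as $n\to\infty$ and then $N\to\infty$.

If condition (2) failed, there would be unit cylinders with $d\to\infty$ whose images have
diameter greater than $r_*$. After translating these to the origin, a subsequence would
converge to a nonconstant $J_0$-holomorphic cylinder. But this limit is constant on the
part that comes from the central cylinder, and also on the rest, a contradiction. So
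Theorem \ref{thm:surj} applies to every subsequence. The limiting segment is determined by
$p_-$ and its length $2l$, so the whole sequence converges in $\MM$ to the given
configuration.
\end{proof}

\section{Rate of decoupling and an example}\label{sec:rate}

\subsection{The rate}

\begin{proof}[Proof of Theorem \ref{thm:red}(2)]
Choose $\theta$ so that $\delta-\theta/2\ge c$. We may assume that $L$ is large. Let
$(\xi_-,e_-)$ solve the left problem for $(h^-,\gamma^-,k_-)$, and define
$\sigma_-(k_-,\ev_-\chi,\e)=e_-$. Define $(\xi_+,e_+)$ and $\sigma_+$ likewise. As $S=0$,
the left and right data agree with the closed datum on $[0,L-1]$ and $[1,L]$ respectively.
Put
\[
\xi'=(1-\beta(s-L+s_0+2))\,\xi_-+\beta(s-s_0-1)\,\xi_+,\qquad e'=(e_-,e_+).
\]

Then $F(\xi',e')=0$ off the long part. On a unit cylinder at $s$, the $W^{1,p}$ norms of
$\xi_-$ and $\xi_+$ are $O(e^{-\delta s})$ and $O(e^{-\delta(L-s)})$. By \eqref{eq:long},
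\[
|F(v_1+v_2)-F(v_1)-F(v_2)|\le C\big(|v_1||v_2|+|v_1||\partial_tv_2|+|v_2||\partial_tv_1|\big).
\]
The cut-offs affect only sections of size $O(e^{-\delta L})$. So $F(\xi',e')$ has $L^p$
norm $O(e^{-\delta L})$ on every unit cylinder.

To arrange \eqref{eq:mean}, let $m(s)$ be the mean of $\xi_-$. The term $i\partial_t\xi_-$
has zero mean, so \eqref{eq:long} gives
\[
|m'|\le C\e|m|+q(s),\qquad\int_s^{s+1}q\le Ce^{-2\delta s}.
\]
We have $m=O(e^{-\delta s})$, and $C\e<\delta$ because $r_0$ is small. Gronwall's
inequality, applied backwards from infinity, gives $|m(s)|\le Ce^{-2\delta s}$. The same
holds on the right. Thus the mean of $\xi'$ at $L/2$ is $O(e^{-\delta L})$, and we remove
it with a bump function.

Now $(\xi',e')\in\XX_\theta$, $\sup|\xi'|\le r_1$, and
$\|\FF(\xi',e')\|_\theta\le Ce^{\theta L/2-\delta L}$. By Proposition \ref{prop:solve}(2),
the values of $O^N_\pm$ for the closed problem and for the half problems differ by at most
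$C_Ne^{-cL}$. This contains the assertion.
\end{proof}

\subsection{An example in $\mathbb{CP}^1$}

The last estimate fails for $c>2\pi$. Let $M=\mathbb C\cup\{\infty\}$ with the standard
structure, and take $S=\lambda=0$. Let $X_H(v)=ib(s)v$, where $b=0$ on the neck and $b=1$
near both ends. The point $\infty$ is a nondegenerate orbit at both ends, and the equation
is $\partial_su+i\partial_tu+bu=0$. With $z=e^{2\pi(s+it)}$ it has the solutions
\[
u_L=\exp\Big(-\int_0^sb\Big)\big(1+z^{-1}+e^{-2\pi L}z\big).
\]
As $L\to\infty$ they converge in $\MM$ to a configuration with $p_\pm=1$. So they
eventually lie in the chart of Theorem \ref{thm:red}.

For $s\ge s_0$, the corresponding solution of the left problem is a bounded holomorphic
function. Hence it has no Fourier mode $e^{2\pi it}$ on the circle $s=s_0$. For $u_L$ this
mode has coefficient $e^{2\pi(s_0-L)}$. The two maps therefore differ on that circle by at
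least a constant times $e^{-2\pi L}$.

\subsection{The immersion condition}

In \cite[Section 17]{OZ2} a curve $Az^k+p$ with $k>1$ is glued to a gradient segment.
Adding small terms $z^j$ with $0<j<k$ produces further approximate solutions. These do not
conflict with Theorem \ref{thm:surj}. In the coordinate of the curve, such a term deforms
$Az^k+p$ to another holomorphic curve of the same degree through $p$. It therefore
corresponds to gluing a nearby configuration, and is not an additional gluing parameter.

\end{document}
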